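\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}{Observation}

\title{Stabbing Cross-Intersecting Translates by Three Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Karasev (2000) proved Gr\"unbaum's conjecture that pairwise intersecting translates of a planar convex body can be stabbed by three points. Dol'nikov (2011) asked for a colorful version: given three families of translates, such that any two sets from different families intersect, can one of the families be stabbed by three points? So far, three points were known to suffice only for special bodies, and the best bound for a general body was four points. We obtain the optimal bound of three points for every convex body when there are at least four families. In fact, three points stab all but three of the families simultaneously. The case of exactly three families remains open. The proof is elementary, and for a fixed polygon it yields a linear-time algorithm. As a warmup, we show how to meet the sets by a single small triangle, whose vertices turn out to be the stabbing points.
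\end{abstract}

\section{Introduction}

Let $K$ be a compact convex set in the plane. A point set $S$ \emph{stabs} a family of sets if each member of the family contains a point of $S$. All families in this paper are finite and nonempty. Families $F_1,\dots,F_r$ are \emph{cross-intersecting} if, for all $i\ne j$, each member of $F_i$ intersects each member of $F_j$. Two members of the same family may be disjoint.

Pairwise intersecting disks can be stabbed by four points~\cite{Danzer,Stacho}, and by three points if they are congruent~\cite{HD}. Gr\"unbaum~\cite{Grunbaum} extended the latter result to translates of a centrally symmetric body. His conjecture that it holds for translates of any $K$ was proved by Karasev~\cite{Karasev}.

In 2011, Dol'nikov asked whether, among any three cross-intersecting families of translates of $K$, there is one that can be stabbed by three points; see~\cite{JMS}. Jer\'onimo-Castro, Magazinov and Sober\'on~\cite{JMS} confirmed this for centrally symmetric bodies and for triangles. They also conjectured, and proved for disks, that for any $r\ge2$ three points stab the union of all but one of $r$ cross-intersecting families. Gomez-Navarro and Rold\'an-Pensado~\cite{GR} treated bodies of constant width and bodies close to a disk. For general $K$, Mart\'inez-Sandoval and Rold\'an-Pensado~\cite{MR} showed that \emph{four} points stab the union of all but one of the families. To our knowledge, it was not known for any number of families whether three points suffice for general $K$. We show that they do.

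\begin{theorem}\label{thm:color}
Let $K$ be any compact convex set in the plane, and let $F_1,\dots,F_r$, where $r\ge4$, be cross-intersecting families of translates of $K$. Then there are three points that stab the union of some $r-3$ of the families. In particular, one of any four cross-intersecting families can be stabbed by three points.
\end{theorem}

This needs one more family than Dol'nikov's question allows, and we do not settle his three-family case. We deduce Theorem~\ref{thm:color} from the following statement, which has no intersection hypothesis at all.

\begin{theorem}\label{thm:main}
For every family $F$ of translates of $K$, there are pairwise intersecting members $M_1,M_2,M_3\in F$ (not necessarily distinct) and a set $S$ of at most three points, such that $S$ stabs every member of $F$ that intersects each of $M_1,M_2,M_3$.
\end{theorem}

Another consequence is a stability version of Karasev's theorem, which is the case $m=0$ below.

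\begin{corollary}\label{cor:stable}
If a family of translates of $K$ has at most $m$ disjoint pairs, then three points stab all but at most $\sqrt{24m}$ of its members.
\end{corollary}

Our plan resembles that of Carmi, Katz and Morin~\cite{CKM}. They take the smallest disk that meets all the given disks, together with three members that are tangent to it. They then exploit the fact that every other member has to meet this disk and to reach the three tangent lines. Here a triangle takes the place of the extremal disk. The idea of using a triangle of maximum area and the midpoints of its sides, including the area comparison in Observation~\ref{obs:area}, goes back to Karasev~\cite{Karasev}. The idea that an extremal configuration leaves one color unused comes from Lov\'asz's colorful Helly theorem; see~\cite{Barany}. What we add is the maximization over pairwise intersecting triples inside an arbitrary family, and the stabbing criterion of Lemma~\ref{lem:stab}, which requires nothing of the family beyond the three tangent members. Apart from Helly's theorem and separation of convex sets, the proof is self-contained.

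As for lower bounds, there are pairwise intersecting unit disks that cannot be stabbed by two points~\cite{Grunbaum}. Taking all the $F_i$ equal to such a family shows that the number of points in Theorem~\ref{thm:color} cannot be reduced, however large $r$ is.

\section{The Setup and Preliminaries}\label{sec:setup}

Let $F$ be a family of translates of $K$. An \emph{outer halfplane} of a nondegenerate triangle is a closed halfplane that is bounded by the line through one of its sides and does not contain the triangle. We call a triangle a \emph{gap triangle} if there are pairwise intersecting $M_1,M_2,M_3\in F$, one in each of its three outer halfplanes. These members are its \emph{witnesses}.

By Observation~\ref{obs:gap}, a gap triangle exists whenever some three pairwise intersecting members have no common point. If one exists, then there is one of maximum area. Indeed, by Observation~\ref{obs:hull}, all gap triangles lie in the convex hull of $\bigcup F$. So a sequence of gap triangles whose areas tend to the supremum has a convergent subsequence with fixed witnesses, and its limit is a gap triangle with the same witnesses.

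\medskip\noindent\textbf{Base setting.}
Let $T$ be a gap triangle of maximum area, with vertices $v_1,v_2,v_3$. Let $x_1,x_2,x_3$ be the barycentric coordinates with respect to $T$, scaled so that
\[
x_1+x_2+x_3=2 .
\]
The outer halfplanes of $T$ are $H_i=\{x_i\le0\}$, and we label the witnesses so that $M_i\subset H_i$. The midpoints of the sides of $T$ are
\[
t_1=(0,1,1),\qquad t_2=(1,0,1),\qquad t_3=(1,1,0),
\]
and they span the triangle $\Delta=\{x_1\le1,\ x_2\le1,\ x_3\le1\}$.

\section{Stabbing by a Triangle}\label{sec:warm}

In this section we assume the base setting. We use only that the members of $F$ are compact and convex.

\begin{lemma}\label{lem:touch}
For each $i$, we have $t_i\in M_i$.
\end{lemma}

\begin{proof}
Suppose that, say, $t_1\notin M_1$. There is an affine function $g$ with $g\le0$ on $M_1$ and $g(t_1)>0$. Let $f=x_1+\varepsilon g$, where $\varepsilon>0$. Then $f\le0$ on $M_1$ and $f(t_1)>0$. If $\varepsilon$ is small enough, then also $f(v_1)>\max\{f(v_2),f(v_3)\}$. By Observation~\ref{obs:area}, $\{f\le0\}$, $H_2$ and $H_3$ are the outer halfplanes of a triangle of larger area than $T$. It is a gap triangle with witnesses $M_1,M_2,M_3$, a contradiction.
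\end{proof}

\begin{lemma}\label{lem:meet}
If $L\in F$ intersects each of $M_1,M_2,M_3$, then $L$ intersects $\Delta$.
\end{lemma}

\begin{proof}
Otherwise there is an affine function $f$ with $f\le0$ on $L$ and $f>0$ on $\Delta$. Put $a_i=f(v_i)$, and relabel so that $a_1\ge a_2\ge a_3$. There are two cases.

\smallskip\noindent
Case 1: $a_1>a_2$. Since $f(t_1)>0$, Observation~\ref{obs:area} shows that $\{f\le0\}$, $H_2$ and $H_3$ are the outer halfplanes of a triangle of larger area than $T$. The sets $L,M_2,M_3$ intersect pairwise, so this is a gap triangle, a contradiction.

\smallskip\noindent
Case 2: $a_1=a_2$. Then $f=a_1-\frac12(a_1-a_3)x_3$, so on $H_3$ we have $f\ge a_1=f(t_3)>0$. Hence $L$ is disjoint from $H_3\supset M_3$, again a contradiction.
\end{proof}

\section{Stabbing by Three Points --- The Algorithm}

\subsection{Outline and Intuition}

A member $L$ that intersects the three witnesses meets $\Delta$ and reaches each of $H_1,H_2,H_3$. A general convex set can do so while avoiding the vertices of $\Delta$, by slipping between them. But a translate of $K$ has the same shape as each witness, and the witness $M_i$ extends from $t_i$ into both of the other outer halfplanes. This makes $L$ too blunt to slip through.

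\subsection{The Algorithm}

We consider two cases.
\begin{itemize}
\item \emph{There is no gap triangle.} For each intersecting pair of members of $F$ (not necessarily distinct), take the lexicographically smallest point of their intersection. Let $p$ be the lexicographically largest of these points, and let $M_1,M_2$ be a pair that gives it. Set $M_3=M_2$ and $S=\{p\}$.
\item \emph{There is a gap triangle.} Take one of maximum area, with witnesses $M_1,M_2,M_3$. Assuming the base setting, set $S=\{t_1,t_2,t_3\}$.
\end{itemize}
In Section~\ref{sec:correct} we prove that $M_1,M_2,M_3$ and $S$ satisfy Theorem~\ref{thm:main}.

\subsection{Running Time}

In this subsection only, $K$ is a fixed convex polygon with nonempty interior, and we assume that real algebraic problems of constant size are solved in constant time. Trying all triples takes $O(|F|^3)$ time. For four cross-intersecting families with $n$ members in total, one family and three points that stab it can be found in $O(n)$ time, as follows.

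Write $F_i=\{K+a: a\in A_i\}$. The families are cross-intersecting exactly when $A_i-A_j\subset K-K$ for all $i\ne j$. Let $U=-U$ be the set of outer unit normals of the edges of $K-K$. In linear time, compute $h_i(u)=\max_{a\in A_i}\langle u,a\rangle$ for $u\in U$, and let
\[
P_i=\{a:\langle u,a\rangle\le h_i(u)\text{ for all }u\in U\}\supset A_i .
\]
For $i\ne j$, $a\in P_i$, $b\in P_j$ and $u\in U$, we have
\[
\langle u,a-b\rangle\le h_i(u)+h_j(-u)\le\max_{z\in K-K}\langle u,z\rangle .
\]
Hence $P_i-P_j\subset K-K$. So the families $F_i'$ of translates of $K$ by the vertices of $P_i$ are cross-intersecting, and they have constant size. Run the algorithm on their union. For each of $M_1,M_2,M_3$, discard one family that contains it, and let $F_j'$ be a family that remains.

By Section~\ref{sec:nogap} and Lemma~\ref{lem:meet}, either all members of $F_j'$ contain $p$, or all of them meet $\Delta,H_1,H_2,H_3$. The condition that $K+a$ meets a given convex set is convex in $a$, so the same holds for all members of $F_j$. Thus $S$ stabs $F_j$; in the second case this follows from Lemma~\ref{lem:stab}.

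\section{Correctness}\label{sec:correct}

We treat the two cases of the algorithm in Sections~\ref{sec:nogap} and~\ref{sec:gap}, and derive the remaining statements in Section~\ref{sec:cor}. The observations that we refer to are proved in Section~\ref{sec:obs}.

\subsection{Proof of the Case with No Gap Triangle}\label{sec:nogap}

Let $L\in F$ intersect $M_1$ and $M_2$. By Observation~\ref{obs:gap}, $L\cap M_1\cap M_2$ is nonempty. Let $q$ be its lexicographically smallest point. Then $q\ge p$ in the lexicographic order.

The set $Q$ of all points that are lexicographically smaller than $q$ is convex, and $Q,L,M_1,M_2$ have no common point. By Helly's theorem, three of these sets have no common point, and $Q$ must be among them. So the intersection of two of $L,M_1,M_2$ has $q$ as its smallest point. The choice of $p$ gives $q\le p$. Hence $p=q\in L$.

\subsection{Proof of the Case with a Gap Triangle}\label{sec:gap}

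We are in the base setting. A member of $F$ that intersects the three witnesses meets $H_1,H_2,H_3$, and by Lemma~\ref{lem:meet} it meets $\Delta$. The following lemma therefore completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:stab}
Let $L$ be a translate of $K$, not necessarily in $F$, that meets each of $\Delta,H_1,H_2,H_3$. Then $L$ contains one of $t_1,t_2,t_3$.
\end{lemma}

Assume to the contrary that $L$ contains none of these points. Throughout, $\{i,j,k\}=\{1,2,3\}$. The first claim is the only place where we use that the sets are translates.

\begin{claim}\label{cl:blunt}
For each $i$ there is a point $e_i\in L$ that maximizes $x_i$ over $L$, and for each $j\ne i$ there is a point $e_{ij}\in L$, such that
\[
x_j(e_{ij})\le x_j(e_i)-1\qquad\text{and}\qquad x_k(e_{ij})\ge x_k(e_i)+1 .
\]
\end{claim}

\begin{proof}
By Lemma~\ref{lem:touch}, $t_i\in M_i\subset H_i$, so $t_i$ maximizes $x_i$ over $M_i$. A point $z\in M_i\cap M_j$ has $x_i(z)\le0$ and $x_j(z)\le0$. Hence $x_j(z)\le x_j(t_i)-1$ and $x_k(z)\ge2=x_k(t_i)+1$. Let $e_i$ and $e_{ij}$ be the images of $t_i$ and $z$ under the translation that takes $M_i$ to $L$. Translations preserve differences of coordinates.
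\end{proof}

We write $i\to k$ if every point of $L$ with $x_i\le0$ has $x_k>1$. We also put $L_j=L\cap\{x_j\ge1\}$.

\begin{claim}\label{cl:arrow}
For each $i$ there is $k\ne i$ with $i\to k$. Moreover, if $i\to k$, then $L_j$ lies strictly on one side of the line $x_k=1$.
\end{claim}

\begin{proof}
If neither $i\to j$ nor $i\to k$ holds, then $L\cap H_i$ contains a point with $x_j\le1$ and a point with $x_k\le1$. Since $L$ also contains a point of $\Delta$, Observation~\ref{obs:cones} gives $t_i\in L$, contrary to our assumption.

Now let $i\to k$. A point of $L_j$ with $x_k=1$ would have $x_i\le0$, which is impossible. So the convex set $L_j$ misses the line $x_k=1$.
\end{proof}

Choose one arrow out of each index. Either the three arrows form a cycle, or two of them have the same head. After relabeling, we are in one of the following two cases.

\subsubsection{$1\to2$, $2\to3$ and $3\to1$}

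Since $3\to1$, the set $L_2$ lies on one side of the line $x_1=1$. Since $L$ meets $H_1$ and $1\to2$, the set $L_2$ contains a point with $x_1\le0$. Hence $x_1<1$ on $L_2$. Using $3\to1$ again, we get $x_3>0$ on $L_2$. By cyclic symmetry, $x_2>0$ on $L_1$.

Since $L$ meets $H_3$ and $3\to1$, we have $x_1(e_1)>1$. Thus $x_2(e_1)>0$, and so $x_3(e_1)<1$. By Claim~\ref{cl:blunt}, the point $e_{13}$ has $x_3<0$ and $x_2>1$. This contradicts the fact that $x_3>0$ on $L_2$.

\subsubsection{$2\to1$ and $3\to1$}

Call a point \emph{low} if $x_1<1$ and \emph{high} if $x_1>1$. The two arrows say that
\begin{equation}\label{eq:high}
\text{every point of $L$ with $x_2\le0$ or $x_3\le0$ is high.}
\end{equation}
By Claim~\ref{cl:arrow}, each of $L_2,L_3$ is entirely low or entirely high. We show that both are nonempty and low.

A point of $L\cap H_1$ is low and has $x_2+x_3\ge2$. Without loss of generality it lies in $L_2$. Then $L_2$ is low and contains $e_2$. By~\eqref{eq:high}, $x_3(e_2)>0$. By Claim~\ref{cl:blunt}, the point $e_{21}$ has $x_1<0$ and $x_3>1$. Hence $L_3$ is low and contains $e_3$. We conclude that $e_2$ and $e_3$ are low, and that
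\begin{equation}\label{eq:low}
\text{every point of $L$ with $x_2\ge1$ or $x_3\ge1$ is low.}
\end{equation}
These conclusions are symmetric in the indices $2$ and $3$.

For $s\in x_1(L)$, let $w(s)$ be the difference between the largest and the smallest value of $x_2$ on the chord $L\cap\{x_1=s\}$. Using $x_3$ in place of $x_2$ gives the same function. Since $L$ is convex, $w$ is concave. As $L$ meets $H_1$ and $H_2$, it has both low and high points, so $w(1)$ is defined. By~\eqref{eq:high} and~\eqref{eq:low}, we have $0<x_2<1$ on the chord at level $1$, and therefore $w(1)<1$. We now find a level with $w\ge1$ on each side of level $1$, which contradicts concavity.

\paragraph{A low level.}
By symmetry, assume that $x_1(e_3)\le x_1(e_2)$. By the definition of $e_2$ and Claim~\ref{cl:blunt},
\[
x_2(e_2)\ge x_2(e_{31})\ge x_2(e_3)+1 .
\]
Let $q\in L\cap H_2$. By~\eqref{eq:high}, $q$ is high and $x_2(q)\le0<x_2(e_3)$. So the segment $e_3q$ contains a point with $x_1=x_1(e_2)$ and $x_2\le x_2(e_3)$. Comparing this point with $e_2$, we get $w(x_1(e_2))\ge1$, where $x_1(e_2)<1$.

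\paragraph{A high level.}
The point $e_1$ is high, so by~\eqref{eq:low} we have $x_2(e_1)<1$ and $x_3(e_1)<1$. By Claim~\ref{cl:blunt}, $x_2(e_{12})<0$ and $x_3(e_{13})<0$. By~\eqref{eq:high}, both $e_{12}$ and $e_{13}$ are high. We are free to swap the indices $2$ and $3$ again, so assume that $x_1(e_{13})\le x_1(e_{12})\le x_1(e_1)$. Since $x_2(e_{13})\ge x_2(e_1)$, the segment $e_1e_{13}$ contains a point with $x_1=x_1(e_{12})$ and $x_2\ge x_2(e_1)\ge x_2(e_{12})+1$. Hence $w(x_1(e_{12}))\ge1$, where $x_1(e_{12})>1$.

\medskip
Both cases are impossible. This proves Lemma~\ref{lem:stab} and Theorem~\ref{thm:main}. \qed

\subsection{Proofs of Theorem~\ref{thm:color} and Corollary~\ref{cor:stable}}\label{sec:cor}

\begin{proof}[Proof of Theorem~\ref{thm:color}]
Apply Theorem~\ref{thm:main} to $F_1\cup\dots\cup F_r$. For each of $M_1,M_2,M_3$, discard one family that contains it. At least $r-3$ families remain. Each of their members intersects each of $M_1,M_2,M_3$, and so it is stabbed by $S$.
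\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
For $m=0$, this is immediate from Theorem~\ref{thm:main}. Otherwise, let $d=\sqrt{2m/3}$, and remove all members that are disjoint from more than $d$ others. At most $2m/d$ members are removed. If any remain, apply Theorem~\ref{thm:main} to them. Each of $M_1,M_2,M_3$ is disjoint from at most $d$ members, so in total at most $2m/d+3d=\sqrt{24m}$ members are not stabbed.
\end{proof}

\section{Geometric Observations}\label{sec:obs}

In the first three observations, $T$ is any triangle, and $v_i,x_i,H_i,t_i,\Delta$ are defined as in Section~\ref{sec:setup}.

\begin{observation}\label{obs:area}
Let $f$ be an affine function with $f(v_1)>\max\{f(v_2),f(v_3)\}$ and $f(t_1)>0$. Then $\{f\le0\}$, $H_2$ and $H_3$ are the outer halfplanes of a triangle whose area is larger than that of $T$.
\end{observation}

\begin{proof}
Put $a_i=f(v_i)$. Then $a_2+a_3=2f(t_1)>0$, so $a_1>0$. The set $\{f\ge0,\ x_2\ge0,\ x_3\ge0\}$ is the triangle obtained from $T$ by keeping $v_1$ and scaling the sides $v_1v_2$ and $v_1v_3$ by $a_1/(a_1-a_2)$ and $a_1/(a_1-a_3)$, respectively. The two denominators are positive and their sum is less than $2a_1$. Hence their product is less than $a_1^2$.
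\end{proof}

\begin{observation}\label{obs:cones}
Let $c\in\Delta$, and let $p,q\in H_1$ satisfy $x_2(p)\le1$ and $x_3(q)\le1$. Then $t_1$ lies in the convex hull of $c,p,q$.
\end{observation}

\begin{proof}
Use the coordinates $u=x_2-1$ and $v=x_3-1$, in which $t_1$ is the origin and $H_1=\{u+v\ge0\}$. If the statement fails, then some function $\alpha u+\beta v$ is positive at $c$, $p$ and $q$. By symmetry, assume that $\alpha\ge\beta$. If $\beta\ge0$, then the function is at most $0$ at $c$, where $u,v\le0$. If $\beta<0$, then at $p$ it equals $(\alpha-\beta)u+\beta(u+v)\le0$. Either way we have a contradiction.
\end{proof}

\begin{observation}\label{obs:hull}
If $z_1\in H_2\cap H_3$, $z_2\in H_1\cap H_3$ and $z_3\in H_1\cap H_2$, then $T$ lies in the convex hull of $z_1,z_2,z_3$.
\end{observation}

\begin{proof}
Every affine function has the form $f=b_1x_1+b_2x_2+b_3x_3$. If, say, $b_1$ is the largest coefficient, then $f=2b_1+(b_2-b_1)x_2+(b_3-b_1)x_3$. So $f\le2b_1$ on $T$, while $f(z_1)\ge2b_1$. Thus no affine function is larger at a point of $T$ than at all of $z_1,z_2,z_3$.
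\end{proof}

\begin{observation}\label{obs:gap}
Let $C_1,C_2,C_3$ be pairwise intersecting compact convex sets in the plane with no common point. Then there is a triangle whose three outer halfplanes contain $C_1,C_2,C_3$, respectively.
\end{observation}

\begin{proof}
Strictly separate $C_1\times C_2\times C_3$ from the subspace $\{(p,p,p):p\in\mathbb R^2\}$ of $\mathbb R^6$. We obtain linear functions $f_1,f_2,f_3$ on the plane with $f_1+f_2+f_3=0$ and $\sum_i\max_{C_i}f_i<0$. Scale them so that the last sum is $-2$, and put $y_i=f_i-\max_{C_i}f_i$. Then $y_i\le0$ on $C_i$, and $y=(y_1,y_2,y_3)$ is an affine map into the plane $\Pi=\{y_1+y_2+y_3=2\}$.

Take one point from each of the three pairwise intersections. By Observation~\ref{obs:hull}, applied in $\Pi$, the convex hull of their images contains the triangle $\Pi\cap\{y_1,y_2,y_3\ge0\}$. Hence $y$ is a bijection onto $\Pi$, and the preimage of this triangle is as required.
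\end{proof}

\end{document}
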